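# Expregular functions on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** An MSO set interpretation builds a structure whose elements are colourings of its input. Colcombet, Lhote and Ohlmann (2026) proved that, from finite strings to finite strings, these interpretations are regularity reflecting. They deduced that every automatic ω-word has a decidable MSO theory.

We prove regularity reflection when the input is any finite or infinite tree and the output is any countable forest, presented by its ancestor order. Forests are meant in the order-theoretic sense and include all countable linear orders. In particular:

- tree-to-tree MSO set interpretations are regularity reflecting, and tree-to-tree MSO interpretations are closed under composition;
- every automatic or tree-automatic linear order, and more generally every such forest, has a decidable MSO theory.

The theorem fails for uncountable outputs, for arbitrary partial orders, and for the parent relation in place of the ancestor order. The proof uses no transducer model. We show that definable sets of output nodes require only bounded communication across each edge of the input, and that MSO on the input can quantify over such sets.

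## 1 Introduction

MSO set interpretations [6] transform one structure into another by taking colourings of the input as the elements of the output. First-order properties of the output translate directly into monadic second-order (MSO) properties of the input. MSO properties of the output are harder, since they quantify over sets of colourings. An interpretation for which they can also be translated is called *regularity reflecting*.

Call *forest* a labelled partial order in which the elements below any given element form a chain. We prove the following.

**Theorem 1.1.** *Let $\Phi$ be an MSO set interpretation on finite or infinite trees, and let $\psi$ be an MSO sentence. The set of inputs $t$ such that $\Phi(t)$ is a countable forest satisfying $\psi$ is effectively regular.*

A finite ranked tree is a forest whose labels record child indices, and a string is a forest that is a chain. This gives a first consequence.

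**Corollary 1.2.** *Over finite trees, tree-to-string and tree-to-tree MSO set interpretations that define the ancestor order of their output are regularity reflecting.*

Tree-automatic structures are outputs of set interpretations on the unlabelled infinite binary tree [6], and they are countable. Rabin's theorem therefore gives a second consequence.

**Corollary 1.3.** *The MSO theory of every tree-automatic forest is decidable, uniformly in its presentation. This includes all automatic and tree-automatic linear orders and order trees, with arbitrary regular unary predicates.*

**Context: regularity reflection.** For strings and outputs of polynomial size, regularity reflection is due to Bojańczyk, Kiefer and Lhote [3]. Filiot, Lhote and Reynier [11] conjectured it for string-to-string set interpretations. Colcombet, Lhote and Ohlmann [5] proved the conjecture by compiling these interpretations, which define the *expregular functions*, into yield-Hennie machines. They then applied a theorem of Dartois, Nguyễn and Peyrat [8] on tree-to-tree Hennie machines, whose outputs have height linear in the input size.

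| | inputs | outputs |
|---|---|---|
| [3] | finite strings | finite strings of polynomial size |
| [8] | finite trees | finite trees of linear height, produced by Hennie machines |
| [5] | finite strings | finite strings |
| Theorem 1.1 | finite or infinite trees | countable forests |

The discussion in [5] proposes trees and infinite objects as the next settings. It expects the method there to adapt to tree-to-string interpretations, and the tree-to-tree case to need further ideas.

**Context: automatic orders.** The result of [5] implies, through [11], Bárány's conjecture [1] that automatic ω-words have decidable MSO theories. For other order types, individual MSO properties have been studied. For instance, scatteredness and well-foundedness of automatic linear orders are decidable [16]. There are also rank bounds in the tree-automatic case [9, 13, 14]. On the negative side, isomorphism of automatic linear orders and of automatic order trees is $\Sigma^1_1$-complete [17]. To our knowledge, Corollary 1.3 is new already for word-automatic linear orders.

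**Contribution: a normal form.** We show that every forest defined on finite colourings is first-order interpretable in an ordinary binary tree that is itself defined on finite colourings. The forest may have dense branches and infinite branching, and it need not have roots or meets. Our construction yields a definable partition into chains of the kind that Courcelle calls a structuring [7]. It also gives a short proof of the elimination of quotients from [6].

**Contribution: quantifying over sets of configurations.** Cut the input along an edge and give one side to each of two players. We prove that they can determine the MSO type of any output subtree with bounded communication. Least fixed points on the output can then be expressed in MSO on the input.

One combinatorial step, Lemma 6.3, adapts the notion of simplicity and the grid argument of [5] from intervals to pieces of trees. The link between bounded communication and regularity goes back to Hauser; see [4]. Decomposing an automatic structure along a cut is also the basis of Delhommé's technique [9].

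**Closure properties.** An *MSO interpretation* is the special case in which output elements are tuples of input elements.

**Theorem 1.4.** *Set interpretations from trees to countable forests are effectively closed under postcomposition by MSO interpretations. In particular, tree-to-tree MSO interpretations that define the ancestor order are closed under composition.*

*Proof.* Let $\Phi$ be such a set interpretation and let $\psi(z_1,\dots,z_n)$ be an MSO formula on its outputs. Regard colourings $A_1,\dots,A_n$ as part of the input, and add the predicates $\{A_1\},\dots,\{A_n\}$ to the output. Theorem 1.1 gives an MSO formula expressing $\Phi(t)\models\psi(A_1,\dots,A_n)$. Apply this to each formula of the second interpretation. If $\Phi$ is itself an MSO interpretation, the resulting elements are tuples of tuples of input nodes. ∎

## 2 Set interpretations and forests

### 2.1 MSO set interpretations

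An *input* is a map $t\colon\{0,1\}^*\to\Sigma$, with $\Sigma$ finite. Formulas have access to the letters, the two successors and the prefix order. Strings, ω-words and finite trees become inputs by the usual encodings and padding, which do not affect regularity.

The *cone* of a node $v$ is $v\{0,1\}^*$. For a finite prefix-closed set $S$, we write $\partial S$ for the set of prefix-minimal nodes outside $S$. Thus $\partial\varnothing=\{\varepsilon\}$.

As in [5], variables may range over *colourings* $A\colon\{0,1\}^*\to F$ with $F$ finite; these abbreviate tuples of set variables. One colour is called blank. The *support* $\operatorname{supp}A$ is the set of nodes whose cone is not entirely blank, and $A$ is *finite* if its support is.

An *MSO set interpretation* $\Phi$ consists of MSO formulas $\phi_{\rm conf}(A)$, $\phi_\le(A,B)$ and finitely many $\phi_\gamma(A)$. The universe of $\Phi(t)$ is the set of colourings satisfying $\phi_{\rm conf}$, called *configurations*. The other formulas define a binary relation and unary predicates on it. We assume that they hold only of configurations. We call $\Phi$ *finitary* if all its configurations are finite.

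### 2.2 Forests

In a forest we write ${\downarrow}a=\{b: b\le a\}$ and ${\uparrow}a=\{b: b\ge a\}$, so ancestors are smaller than descendants.

A *binary tree* is a forest isomorphic to a nonempty prefix-closed subset of $\{0,1\}^*$ under the prefix order, with a predicate marking the words that end in $0$. It may be infinite and carry further predicates. Its children, meets and lexicographic order are first-order definable.

**Example 2.1 (A comb).** Order the subsets of a finite input tree lexicographically, with $\varnothing$ least. Take the pairs $(A,B)$ with $B\le A$ as configurations. Put $(A,B)\le(A',B')$ if either $B=\varnothing$ and $A\le A'$, or $A=A'$ and $B\le B'$. The output is a comb whose spine and teeth reach exponential length. No tree-to-tree Hennie machine computes this function.

**Example 2.2 (Infinite orders).** The rationals, the ordinal $\omega^\omega$ and the full binary tree are all outputs of finitary interpretations on the unlabelled input. Theorem 1.1 applies to all their definable labellings.

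### 2.3 Classical facts

Besides König's lemma and the finite Ramsey theorem, we use three standard results.

**Fact 2.3** ([20]; see [22] for the parity form). *On inputs, MSO and nondeterministic parity tree automata are effectively equivalent. The MSO theory of the unlabelled input is decidable.*

Formulas of the *μ-calculus* are built from unary predicates, Boolean connectives, the modalities $\langle0\rangle,\langle1\rangle$, and least fixed points $\mu Z.\chi$ with $Z$ positive in $\chi$. The formula $\langle i\rangle\chi$ says that the $i$-child exists and satisfies $\chi$.

**Fact 2.4** ([10, 19]). *From an MSO sentence one can compute a μ-calculus formula that holds at the root of exactly those binary trees that satisfy the sentence. Conversely, the truth of a μ-calculus formula at a node is effectively an MSO property of the subtree at that node.*

The *$q$-type* of a structure is the set of MSO sentences of quantifier rank at most $q$ that it satisfies. There are finitely many $q$-types over a given signature, and one can compute a finite list of sentences describing them. For fixed $t$ and $q$, let $\operatorname{tp}_v(A)$ be the $q$-type of $(t,A)$ restricted to the cone of $v$.

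**Fact 2.5** (Compositionality; see [21, 22]). *Let $W$ be an antichain. Suppose that $A$ and $A'$ agree outside the cones of $W$, and that $\operatorname{tp}_w(A)=\operatorname{tp}_w(A')$ for all $w\in W$. Then $\operatorname{tp}_v(A)=\operatorname{tp}_v(A')$ for every $v$ that is not a strict descendant of a node of $W$, and in particular for $v=\varepsilon$.*

## 3 Overview of the proof

**From forests to binary trees.** We first treat finitary interpretations. A *box* is a set of colourings specified by colours on a finite part of the input and by types beyond it. Any definable set with a finite parameter is a finite union of boxes. We use this to assign a finite binary code to each element of a definable linear order, so that the tree of prefixes of the codes is definable. Two applications of this coding turn a forest into a binary tree (Section 5).

**From binary trees to bounded width.** A cut of the input arranges the configurations in a grid $X\times Y$. Removing a row or a column breaks the output tree into pieces, and suitable removals exhaust it after boundedly many rounds. The nodes in a single row, and their meets, form a skeleton that one player can describe after receiving bounded information from the other. By induction on the rounds, the type of each piece can be computed with bounded communication (Section 6).

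**From bounded width to regularity.** A set of configurations with bounded communication at every cut is recognised by a bottom-up automaton whose transitions depend on the node. Such an automaton is just a colouring of the input, so MSO can quantify over it. Section 6 guarantees that least fixed points are sets of this kind. They can therefore be defined as the least prefixed points of this kind, and Fact 2.4 completes the finitary case (Section 7).

**From finite to arbitrary colourings.** When there are countably many configurations, a single parameter allows each of them to be named by a finite colouring (Section 8).

## 4 Discussion

Each of the following relaxations makes Theorem 1.1 false.

- *Uncountable outputs.* The real line is the lexicographic order on a regular set of ω-words, and its MSO theory is undecidable [12, 21].
- *Arbitrary partial orders.* The product order on $\mathbb N^2$ is automatic and interprets the infinite grid.
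- *The parent relation instead of the ancestor order.* Emptiness of inverse images of regular languages is then undecidable, already for first-order interpretations between finite strings [3, Theorem 4].

Our proof recovers the regularity reflection theorem of [5] without using [8]. It does not extend the machine characterisations of [5], and finding a machine model for tree-to-tree set interpretations remains open. Our translation is not elementary in the size of the formulas, and we do not know whether this is necessary.

## 5 From forests to binary trees

The goal of this section is the following normal form.

**Theorem 5.1.** *Given a finitary interpretation $\Phi$, one can compute a finitary interpretation $\Phi'$ and a first-order interpretation $\mathcal I$ with the following property. Whenever $\Phi(t)$ is a nonempty forest, $\Phi'(t)$ is a binary tree and $\Phi(t)\cong\mathcal I(\Phi'(t))$. The elements of $\mathcal I(\Phi'(t))$ are single nodes of $\Phi'(t)$.*

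Throughout the section, colourings are finite. *Definable* means given by MSO formulas on colourings that do not depend on $t$, and all constructions compute these formulas. Definability is preserved by first-order operations, products and disjoint unions. A parameter may be treated as part of the input labelling, so all statements hold uniformly in parameters.

### 5.1 Boxes

Fix $F$ and $q$. A *box* $K$ consists of:

- a finite prefix-closed set $S$, its *trunk*;
- a colour $K(v)\in F$ for each $v\in S$;
- a $q$-type $K(v)$ for each $v\in\partial S$.

It denotes the set of colourings $A$ with $A(v)=K(v)$ on $S$ and $\operatorname{tp}_v(A)=K(v)$ on $\partial S$. We consider only boxes that denote nonempty sets, and we write $A\in K$ and $K\subseteq U$ with the obvious meaning. Let $[A]_S$ be the box with trunk $S$ that contains $A$. A box is itself a finite colouring, with a new blank colour outside $S\cup\partial S$, and membership is definable.

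Let $\operatorname{word}(K)$ list the letters of $K$ in the lexicographic order of the nodes of $S\cup\partial S$. This is Polish notation, so it determines $K$, and no such word is a proper prefix of another. Order the letters so that types precede colours. Write $K\prec K'$ if $\operatorname{word}(K)$ is lexicographically smaller than $\operatorname{word}(K')$. This amounts to comparing letters at the first node where $K$ and $K'$ differ, so $\prec$ is a definable linear order. It is not well-founded, but the next lemma provides the minima that we need.

**Lemma 5.2.** *Let $\varphi(A,B)$ have quantifier rank at most $q$. Fix $B$ and put $U=\{A: t\models\varphi(A,B)\}$. Call a box* small *if its trunk is contained in $\operatorname{supp}B$. Then:*

1. *every $A\in U$ belongs to a small box contained in $U$;*
2. *for every box $K\subseteq U$ there is a small box $K'\preceq K$ with $K\subseteq K'\subseteq U$.*

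*Proof.* If $v\notin\operatorname{supp}B$, then $B$ is blank on the cone of $v$, so $\operatorname{tp}_v(A)$ determines $\operatorname{tp}_v(A,B)$. By compositionality, membership in $U$ is unaffected by type-preserving changes on the cones of an antichain disjoint from $\operatorname{supp}B$. This proves item 1, with the box $[A]_{\operatorname{supp}B}$.

For item 2, write $K=[A]_S$, and put $R=S\cap\operatorname{supp}B$ and $K'=[A]_R$. Compositionality gives $K\subseteq K'$. The antichain $W=\partial R\cap S$ is disjoint from $\operatorname{supp}B$, and $\partial R\setminus W\subseteq\partial S$.

Given $A'\in K'$, overwrite it with $A$ on the cones of $W$. The result belongs to $K$, hence to $U$. The change preserves the types at $W$, so $A'\in U$.

Finally, if $W$ is empty then $K'=K$. Otherwise the boxes first differ at the first node of $W$, where $K'$ has a type and $K$ has a colour. Hence $K'\prec K$. ∎

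There are finitely many small boxes. Item 2 therefore gives the following *least box principle*: a nonempty family of boxes contained in $U$ has a $\prec$-least member if it is closed under passing to larger boxes contained in $U$.

In particular, if $U\neq\varnothing$, there is a least box contained in $U$, denoted $\operatorname{name}(U)$. For fixed $q$ it depends on $U$ alone, and disjoint sets have distinct names. Replacing each equivalence class by its name gives the following; compare [6].

**Corollary 5.3.** *The quotient of a definable structure by a definable congruence is isomorphic to a definable structure, and the quotient map is definable.*

### 5.2 Coding linear orders

**Lemma 5.4.** *For every definable linear order $L$ there is a map $\kappa\colon L\to\{0,1\}^+$ such that:*

1. *if $a<b$, then $\kappa(a)$ and $\kappa(b)$ differ at some common position, and $\kappa(a)$ has $0$ at the first such position;*
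2. *the binary tree of prefixes of the words $\kappa(b)$ has a definable copy, into which $\kappa$ is a definable map.*

*Proof.* Choose $q$ so that Lemma 5.2 applies to the sets ${\uparrow}b$, with parameter $b$. For a box $K\subseteq L$, let ${\uparrow}K$ be its upward closure in $L$. These sets are linearly ordered by inclusion.

A *record* of $b$ is a box $K\subseteq{\uparrow}b$ such that ${\uparrow}K'\subsetneq{\uparrow}K$ for all boxes $K'\subseteq{\uparrow}b$ with $K'\prec K$. Being a record is definable. By Lemma 5.2(2), records are small. So $b$ has finitely many records $K_1\prec\dots\prec K_n$, and their upward closures strictly increase.

We will use the following property:

$$\text{for each box }K\subseteq{\uparrow}b\text{ there is a record }K'\preceq K\text{ of }b\text{ with }{\uparrow}K\subseteq{\uparrow}K'.\tag{1}$$

Indeed, by the least box principle there is a least box $K'\subseteq{\uparrow}b$ with ${\uparrow}K\subseteq{\uparrow}K'$, and this box is a record. Since $b$ lies in a box contained in ${\uparrow}b$, property (1) gives $n\ge1$ and ${\uparrow}K_n={\uparrow}b$.

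Let $\#$ be a new largest letter, and put
$$c(b)=\operatorname{word}(K_1)\cdots\operatorname{word}(K_n)\,\#.$$

*The code respects the order.* Let $a<b$, and let $J_1\prec\dots\prec J_m$ be the records of $a$. As $J_m\not\subseteq{\uparrow}b$, this list is not a prefix of the list for $b$. Let $i\le m$ be the first index at which the two lists differ.

If $K_i$ does not exist, then $c(b)$ has $\#$ where $c(a)$ has a smaller letter. Otherwise, apply (1) to $a$ and $K_i$. We get $J_h\preceq K_i$ with ${\uparrow}K_i\subseteq{\uparrow}J_h$. We cannot have $h<i$, since then $J_h=K_h$ has a strictly smaller upward closure than $K_i$. So $J_i\preceq J_h\preceq K_i$, and hence $J_i\prec K_i$. In both cases, $c(a)$ has the smaller letter at the first difference.

*The tree of prefixes is definable.* Represent the whole word $c(b)$ by $b$. Represent a nonempty proper prefix by a triple $(b,K,v)$, where $K$ is a record of $b$ and the prefix ends with the letter $K(v)$. Since box words are prefix-free, two triples $(b,K,v)$ and $(b',K',v')$ represent the same word exactly when:

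- the records of $b$ before $K$ are the records of $b'$ before $K'$;
- $v=v'$, and $K,K'$ agree on all nodes up to $v$ in lexicographic order.

These conditions are definable, and so is the last letter of the word. One word is a prefix of another exactly when they have representatives with the same $b$ whose positions in $c(b)$ come in that order. Add the empty word and apply Corollary 5.3.

Finally, obtain $\kappa$ from $c$ by an order-preserving encoding of letters as binary blocks of one fixed positive length. A prefix of a binary codeword is a prefix of some $c(b)$ followed by part of a block. This adds only bounded information to the representation above. ∎

### 5.3 Partitioning a forest into lines

**Lemma 5.5.** *Every definable forest has a definable linear order $\lhd$ in which all sets ${\uparrow}e$ are convex.*

*Proof.* For incomparable $a,b$, let $U(a,b)$ be the upward closure of ${\downarrow}a\setminus{\downarrow}b$. It contains $a$. It is disjoint from $U(b,a)$, because elements with a common upper bound are comparable. Choose $q$ so that these sets have names. Put $a\lhd b$ if $a<b$, or if $a,b$ are incomparable and
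$$\operatorname{name}(U(a,b))\prec\operatorname{name}(U(b,a)).$$
For distinct elements, exactly one of $a\lhd b$ and $b\lhd a$ holds. We claim that

$$\text{if }e\le a,\ e\le b\text{ and }e\not\le c,\text{ then }\ c\lhd a\iff c\lhd b.\tag{2}$$

Under these assumptions, $c$ is above neither $a$ nor $b$, and
$${\downarrow}a\cap{\downarrow}c={\downarrow}e\cap{\downarrow}c={\downarrow}b\cap{\downarrow}c.$$
If $c<e$, both sides of (2) hold. Otherwise $c$ is incomparable with $e$, $a$ and $b$. Then $U(c,a)=U(c,e)=U(c,b)$ and $U(a,c)=U(e,c)=U(b,c)$, which proves (2).

Suppose that $a,b,c$ form a directed cycle for $\lhd$. None of them compares in the same way with the other two. By (2), the three pairwise intersections of ${\downarrow}a,{\downarrow}b,{\downarrow}c$ are then the same set. If two of the elements were comparable, the smaller one would lie below both others, which is impossible in a cycle. So they are pairwise incomparable, and $U(a,b)=U(a,c)$, and similarly for $b$ and $c$. The three comparisons are thus given by $\prec$ on three names, a contradiction.

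Hence $\lhd$ is a linear order. Convexity of ${\uparrow}e$ follows from (2). ∎

**Lemma 5.6.** *Every definable forest has a definable partition into convex chains, called* lines, *such that each ${\downarrow}b$ meets finitely many lines.*

*Proof.* Apply Lemma 5.4 to $\lhd$. Let $h(a)$ be the longest common prefix of the words $\kappa(b)$ for $b\ge a$. This is a definable map, and we take its nonempty fibres as lines.

If $a\le b$, then $h(a)$ is a prefix of $h(b)$. So lines are convex, and ${\downarrow}b$ meets finitely many of them.

Suppose that $h(a)=h(a')=w$. If $w$ is a codeword, then ${\uparrow}a$ and ${\uparrow}a'$ are the same singleton. Otherwise each of these sets contains an element whose code starts with $w0$ and an element whose code starts with $w1$. Of the two chosen elements with prefix $w0$, the $\lhd$-later one belongs to both sets, by convexity. So $a$ and $a'$ have a common upper bound and are comparable. ∎

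### 5.4 Building the binary tree

*Proof of Theorem 5.1.* Partition $T=\Phi(t)$ into lines, represented by their values under $h$. Add an empty dummy line $\ell_0$. For a line $\ell\ne\ell_0$, put $\ell^-={\downarrow}a\setminus\ell$, where $a\in\ell$. By convexity, this set is downward closed and independent of $a$.

The *path* of $b\in T$ is the sequence $\ell_0,\ell_1,\dots,\ell_n,b$, where $\ell_1,\dots,\ell_n$ are the lines met by ${\downarrow}b$, in increasing order. Since
$$\ell_i^-={\downarrow}b\cap(\ell_1\cup\dots\cup\ell_{i-1}),$$
the sequence $\ell_0,\dots,\ell_i$ depends only on $\ell_i$. We call it the path of $\ell_i$. Occurring on a given path, and being consecutive on it, are definable.

Let $C_\ell$ be the set of lines and elements that directly follow $\ell$ on some path. The *trace* of $z\in C_\ell$ is $\ell\cap{\downarrow}z$ if $z$ is an element, and $\ell\cap z^-$ if $z$ is a line. Traces are initial segments of $\ell$, and distinct elements have distinct traces.

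Define a linear order $\le_\ell$ on $C_\ell$ by inclusion of traces. Among equal traces, put the element first, if there is one, and order the lines lexicographically as colourings. If $z$ directly follows $\ell$ on the path of $b$, its trace is $\ell\cap{\downarrow}b$. Hence, for $a\in\ell$,

$$a\le_\ell z\iff a\le b.\tag{3}$$

Lemma 5.4, with parameter $\ell$, gives codes $\kappa_\ell$ for these orders. For a line or element $z$ with path $z_0,\dots,z_n=z$, put
$$\lambda(z)=\kappa_{z_0}(z_1)\cdots\kappa_{z_{n-1}}(z_n).$$
Let $D$ be the binary tree of prefixes of these words. Mark the nodes $\lambda(\ell)$ by a predicate *line*. Mark the nodes $\lambda(b)$ by a predicate *element* and by the predicates of $b$.

*The tree $D$ is definable.* Each $\kappa_\ell$ is prefix-free. So every node of $D$ is uniquely either a leaf $\lambda(b)$, or a word $\lambda(\ell)w$ where $w$ is a proper prefix of a $\kappa_\ell$-codeword. We represent it by $b$ or by $(\ell,w)$, respectively.

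Nodes with the same $\ell$ are compared using their second components. For $z\ne\ell$, the node $(\ell,w)$ is an ancestor of a node represented by $z$ or $(z,w')$ exactly when:

- $\ell$ occurs on the path of $z$; and
- $w$ is a prefix of $\kappa_\ell(z')$, where $z'$ directly follows $\ell$ on that path.

The last bit of a node is the last bit of $w$ if $w$ is nonempty. For a non-root node $\lambda(z)$, it is the last bit of the final codeword in $\lambda(z)$. All of this is definable.

*The forest $T$ is interpretable in $D$.* If $a$ lies on the line $\ell$, then $\lambda(\ell)$ is the last ancestor of $\lambda(a)$ marked *line*. If $a\le b$, then $\ell$ occurs on the path of $b$. Together with (3), this shows that $a\le b$ holds exactly when $\lambda(\ell)$ is an ancestor of $\lambda(b)$ and $\lambda(a)\le_{\rm lex}\lambda(b)$. This condition is first-order in $D$. ∎

## 6 From binary trees to bounded width

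Let $X,Y$ be arbitrary sets, and call the elements of $X\times Y$ *points*. A *row* is a set $\{x\}\times Y$, and a *column* is a set $X\times\{y\}$. Write $[r]=\{1,\dots,r\}$.

A map $f$ from $(X\times Y)^n$ to a finite set has *width at most $r$* if there are maps $\alpha\colon X^n\to[r]$ and $\beta\colon Y^n\to[r]$ such that $f((x_1,y_1),\dots,(x_n,y_n))$ depends only on $\alpha(\bar x)$ and $\beta(\bar y)$. Relations are identified with their characteristic functions.

**Theorem 6.1.** *Let $D$ be a binary tree with $m$ predicates and universe contained in $X\times Y$. Suppose that its order and predicates have width at most $r$. Map each node of $D$ to the $k$-type of its subtree, and every other point to $\bot$. The width of this map is bounded by a computable function of $k,m,r$.*

Below, *bounded* means bounded by a computable function of $k,m,r$.

### 6.1 Preliminaries on width

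**Lemma 6.2.**

1. *Suppose that $f$ takes at most $c$ values and depends only on $(\alpha(\bar x),\bar y)$, where $\alpha\colon X^n\to[r]$. Then $f$ has width at most $\max(r,c^r)$. The same holds with $X$ and $Y$ exchanged.*
2. *A relation defined by a first-order formula over $X\times Y$ has width computably bounded in terms of the formula and the widths of the relations that it uses.*

*Proof.* For item 1, let $\beta(\bar y)$ be the table of values of $f$ at $\bar y$, indexed by the values of $\alpha$.

For item 2, equality has width 2, Boolean operations are handled by pairing the maps, and rearranging variables is harmless. For an existential quantifier, replace $\alpha$ by $\bar x\mapsto\{\alpha(\bar x,x):x\in X\}$, and do the same for $\beta$. This is correct because the two coordinates of the quantified point vary independently. ∎

The relations "same row" and "same column" have width at most 2. A map with boundedly many values has bounded width exactly when its fibres do.

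### 6.2 Bounding the simplicity of pieces

A *piece* of $D$ is a set of one of two forms:

- $D[u]={\uparrow}u$, coded by $(u,u)$, whose *spine* is empty;
- $D[u,v]={\uparrow}u\setminus{\uparrow}v$ with $u<v$, coded by $(u,v)$, whose *spine* consists of its elements below $v$.

The *type* of a piece is the $k$-type of the substructure it induces, with the spine as an additional predicate.

No piece is *$0$-simple*. A piece $I$ is *$(d+1)$-simple* if there is a row or column $W$, called a *witness*, such that every piece contained in $I\setminus W$ is $d$-simple. This is a variant of the simplicity of intervals from [5].

**Lemma 6.3.** *There is a bounded $d$ such that every piece is $d$-simple.*

*Proof.* Let $\trianglelefteq$ be the lexicographic order of $D$. It has bounded width, witnessed by maps $\alpha$ and $\beta$. Every piece is a union of at most two $\trianglelefteq$-intervals.

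Suppose that a piece $I_0$ is not $2n$-simple. Given a piece $I_i$ that is not $2(n-i)$-simple, with $i<n$, choose $a_i=(x_i,y_i)\in I_i$. Apply the definition first to the row of $a_i$ and then to its column. This gives a piece $I_{i+1}\subseteq I_i$ that avoids both and is not $2(n-i-1)$-simple. In particular, the $x_i$ are pairwise distinct, and so are the $y_i$.

Colour each pair $i<j$ by the values of $\alpha$ on the four ordered pairs formed from $x_i,x_j$, and the corresponding values of $\beta$. If $n$ exceeds a bounded threshold, Ramsey's theorem gives four homogeneous indices. Let $i$ be the first. The three later points lie in $I_{i+1}$, so two of them lie in the same interval of that piece.

Keep $a_i$ and these two points, and rename them $(x_1,y_1),(x_2,y_2),(x_3,y_3)$ in order of their indices. Write $a_{ij}=(x_i,y_j)$. The interval between $a_{22}$ and $a_{33}$ avoids both the row and the column of $a_{11}$.

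By homogeneity, all nine points belong to $D$, as membership is expressed by $a\trianglelefteq a$. Moreover, the comparison of $a_{ij}$ with $a_{i'j'}$ depends only on the signs of $i'-i$ and $j'-j$.

Reversing the order if necessary, assume $a_{22}\lhd a_{33}$. Exactly one of the sign patterns $(+,-)$ and $(-,+)$ is increasing. Exchanging $X$ and $Y$ if necessary, assume $a_{22}\lhd a_{31}$. There are two cases.

- If $a_{31}\lhd a_{33}$, then $a_{31}$ lies between $a_{22}$ and $a_{33}$.
- Otherwise the pattern $(0,-)$ is increasing, and $a_{22}\lhd a_{21}\lhd a_{33}$.

In both cases the interval meets the column of $a_{11}$, a contradiction. ∎

### 6.3 Skeletons

Let $I$ be the piece coded by $(u,v)$, and let $W$ be a row or column. Put
$$Q_0=(I\cap W)\cup\{u,v\},\qquad Q=\{p_1\wedge p_2: p_1,p_2\in Q_0\}.$$
The set $Q$ is contained in $I\cup\{v\}$. It is closed under meets, since the meet of a finite set of nodes is the meet of its lexicographically first and last elements.

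For $p\in Q\cap I$ and $i\in\{0,1\}$, write $pi$ for the $i$-child of $p$. Let $I_{p,i}$ be the set of nodes of $I\setminus Q$ that lie in ${\uparrow}pi$ and whose greatest ancestor in $Q$ is $p$. If this set is nonempty, it is a piece contained in $I\setminus W$. Indeed, it equals $D[pi]$ if $Q\cap{\uparrow}pi$ is empty. Otherwise it equals $D[pi,p']$, where $p'$ is the least element of $Q\cap{\uparrow}pi$, which exists by closure under meets.

The *skeleton* of $I$ along $W$ is the structure on $Q$ with:

- the relations $p<_ip'$, meaning $pi\le p'$;
- the predicates of $D$, and a predicate for $Q\setminus I$;
- predicates giving the type of each $I_{p,i}$, or stating that it is empty.

**Lemma 6.4.** *Pieces with isomorphic skeletons have the same type.*

*Proof.* The singletons of $Q\cap I$ and the nonempty sets $I_{p,i}$ partition $I$. Let $z\in I_{p,i}$. Its comparisons with nodes outside its part are as follows.

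- For $p'\in Q$, we have $p'\le z$ exactly when $p'\le p$.
- Let $z'\in(I\cup\{v\})\setminus I_{p,i}$, and let $p'$ be its greatest ancestor in $Q$. Then $z\le z'$ exactly when $z$ is on the spine of $I_{p,i}$ and $p<_ip'$.

So the order between distinct parts is determined by the skeleton and the spines of the parts. Taking $z'=v$ shows that the spine of $I$ is determined in the same way.

Given two pieces with isomorphic skeletons, Duplicator plays a winning strategy for the $k$-round MSO Ehrenfeucht–Fraïssé game separately in each pair of corresponding parts. By the description above, this wins the game on the whole pieces. ∎

### 6.4 Computing types with bounded communication

*Proof of Theorem 6.1.* Let $f_d(u,v)$ be the type of the piece coded by $(u,v)$ if this pair codes a $d$-simple piece, and $\bot$ otherwise. We show by induction that the width of $f_d$ is computably bounded in terms of $d,k,m,r$. The theorem then follows from Lemma 6.3, by considering $u\mapsto f_d(u,u)$.

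The map $f_0$ is constant. For the induction step, let $g(u,v,z)$ be the type of the piece coded by $(u,v)$ if the row of $z$ witnesses its $(d+1)$-simplicity. In all other cases, let it be $\bot$.

Consider the following statements about points $u,v,z,p_1,\dots,p_4$, where $W$ is the row of $z$:

- (a) $g(u,v,z)\ne\bot$;
- (b) $p_1\in Q_0$;
- (c) statement (a) holds, $p_1,\dots,p_4\in Q_0$, and a given atomic formula of the skeleton, possibly equality, holds of $p_1\wedge p_2$ and $p_3\wedge p_4$.

They are first-order definable from the relations of $D$, the relation "same row" and the fibres of $f_d$. For (c), note that the pieces $I_{p,i}$ are $d$-simple, so $f_d$ gives their types. By Lemma 6.2(2), these finitely many relations have bounded width. We may use one map $\alpha$ on $X^7$ for all of them.

For a triple $\bar x=(x_u,x_v,x_z)$, let $\alpha^*(\bar x)$ list the values $\alpha(\bar x,x_1,\dots,x_4)$ for the $3^4$ ways of choosing $x_1,\dots,x_4$ among its entries. The map $\alpha^*$ has boundedly many values.

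Suppose that $\alpha^*(\bar x)=\alpha^*(\bar x')$. Fix $\bar y\in Y^3$, and let $(u,v,z)$ and $(u',v',z')$ be the resulting triples of points. Pair $u$ with $u'$, pair $v$ with $v'$, and pair $(x_z,y)$ with $(x'_z,y)$ for every $y\in Y$.

Paired points have equal second coordinates, and their first coordinates are corresponding entries of $\bar x$ and $\bar x'$. So paired tuples satisfy the same statements (a)–(c). Thus either both values of $g$ are $\bot$, or
$$p_1\wedge p_2\longmapsto p_1'\wedge p_2'$$
is a well-defined isomorphism between the two skeletons. In the latter case, Lemma 6.4 gives $g(u,v,z)=g(u',v',z')$.

By Lemma 6.2(1), $g$ has bounded width. By symmetry, so does the analogous map $g'$ for columns. Finally, for each type $\theta$,
$$f_{d+1}(u,v)=\theta\iff\exists z\,\bigl(g(u,v,z)=\theta\ \vee\ g'(u,v,z)=\theta\bigr).$$
Lemma 6.2(2) completes the induction. ∎

## 7 From bounded width to regularity

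We now prove the finitary case of the main theorem.

**Theorem 7.1.** *Theorem 1.1 holds for finitary interpretations.*

For an input node $v$, let $X_v$ be the set of finite colourings of its cone, and let $Y_v$ be the set of finite colourings of the complement. Finite colourings are then the points of $X_v\times Y_v$. A relation on finite colourings is *$r$-narrow* if it has width at most $r$ for every $v$.

By compositionality and Lemma 6.2(1), every MSO formula defines an $r$-narrow relation, with $r$ computable from the formula and independent of $t$. The next lemma is a converse for sets, at the cost of one parameter, which need not be finite.

**Lemma 7.2.** *Given $F$ and $r$, one can compute an MSO formula $\operatorname{mem}(P,A)$ such that every $r$-narrow set of finite $F$-colourings equals $\{A:\operatorname{mem}(P,A)\}$ for some colouring $P$.*

*Proof.* A colour $P(v)$ consists of a table $\delta_v\colon F\times[r]\times[r]\to[r]$ and a set $G_v\subseteq[r]$. The formula says that $A$ is finite and that there is $\rho\colon\{0,1\}^*\to[r]$ such that:

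- $\rho(v)=1$ for $v\notin\operatorname{supp}A$;
- $\rho(v)=\delta_v(A(v),\rho(v0),\rho(v1))$ for $v\in\operatorname{supp}A$;
- $\rho(\varepsilon)\in G_\varepsilon$.

The first two conditions determine $\rho$.

Let $R$ be $r$-narrow. Call $x,x'\in X_v$ equivalent if $(x,y)\in R\iff(x',y)\in R$ for all $y\in Y_v$. There are at most $r$ classes. Number them so that the blank colouring is in class 1.

The class of a colouring at $v$ is determined by its colour at $v$ and its classes at $v0$ and $v1$, as one sees by replacing the two subcones one at a time. Let $\delta_v$ record this dependence, and let $G_\varepsilon$ list the classes contained in $R$. Then $\rho(v)$ is the class of $A$ at $v$, so the formula defines $R$. ∎

**Lemma 7.3.** *Given a finitary interpretation $\Phi$ and a μ-calculus formula $\chi$, one can compute an MSO formula $\chi^\Phi(A)$ with the following property. Whenever $\Phi(t)$ is a binary tree, $\chi^\Phi$ defines the set of its nodes that satisfy $\chi$.*

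*Proof.* We use induction on $\chi$, simultaneously for all $\Phi$ over all input alphabets. Free fixed-point variables are treated as predicates. Predicates, Boolean connectives and modalities are first-order operations on the output, so they translate directly.

Consider $\mu Z.\chi$, and let $M$ be its value in $\Phi(t)$. By Fact 2.4, membership of a node in $M$ depends only on the $k$-type of its subtree, for a computable $k$. The order and predicates of $\Phi(t)$ are narrow, with a bound computable from $\Phi$. Applying Theorem 6.1 at every input node shows that $M$ is $r$-narrow, for a computable $r$ independent of $t$.

Take $\operatorname{mem}$ from Lemma 7.2 for this $r$. Let $\Psi$ be the interpretation that, on input $(t,P)$, expands $\Phi(t)$ by the predicate
$$Z_P=\{A:\phi_{\rm conf}(A)\wedge\operatorname{mem}(P,A)\}.$$
The induction hypothesis gives a formula $\chi^\Psi(P,B)$. Define $(\mu Z.\chi)^\Phi(A)$ to be
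$$\phi_{\rm conf}(A)\wedge\forall P\Bigl[\forall B\bigl(\chi^\Psi(P,B)\to\operatorname{mem}(P,B)\bigr)\to\operatorname{mem}(P,A)\Bigr].$$
This defines the intersection of those sets $Z_P$ that are prefixed points of $\chi$. Every prefixed point contains $M$. Moreover, $M$ is itself one of these sets, because it is $r$-narrow. So the intersection is $M$. ∎

*Proof of Theorem 7.1.* Being a forest and being empty are first-order properties of the output, hence MSO properties of the input. So it suffices to treat nonempty forests.

Take $\Phi'$ and $\mathcal I$ from Theorem 5.1. Translating $\psi$ through $\mathcal I$ gives an MSO sentence on the binary tree $\Phi'(t)$. Fact 2.4 turns it into a μ-calculus formula $\chi$. Then $\Phi(t)\models\psi$ exactly when the root of $\Phi'(t)$ satisfies $\chi^{\Phi'}$, which is an MSO property of $t$. ∎

## 8 From finite to arbitrary colourings

It remains to remove the assumption that configurations are finite.

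**Theorem 8.1.** *Given an MSO set interpretation $\Phi$, one can compute an MSO formula $\operatorname{ok}(P)$ and a finitary interpretation $\Phi'$ on inputs $(t,P)$ such that:*

1. *if $t\models\operatorname{ok}(P)$, then $\Phi'(t,P)\cong\Phi(t)$;*
2. *if $\Phi(t)$ is countable, then $t\models\operatorname{ok}(P)$ for some $P$.*

The argument mixes accepting runs, as in the work on cardinalities of regular sets by Niwiński [18] and by Bárány, Kaiser and Rabinovich [2]. The corresponding fact for countable ω-automatic structures is due to Kaiser, Rubin and Bárány [15].

*Proof.* Take a nondeterministic parity automaton for $\phi_{\rm conf}$, with state set $Q$. A run is accepting if, on every branch, the highest priority seen infinitely often is even.

The colours of $P$ are the maps $Q\to F\times Q\times Q$. Given $P$, a node $v$ and a state $s$, define a colouring $C_{v,s}$ of the cone of $v$ as follows. Put $s$ at $v$. Whenever a node $u$ carries a state $s'$ and $P(u)(s')=(f,s_0,s_1)$, colour $u$ by $f$ and put $s_i$ at $ui$.

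A *stub* consists of a finite prefix-closed set $S$, colours on $S$, and states on $\partial S$. It denotes the colouring that agrees with it on $S$ and equals $C_{v,s}$ on the cone of each $v\in\partial S$ carrying $s$. Stubs are finite colourings, and denotation is MSO-definable from $P$.

Let $\operatorname{ok}(P)$ say that every configuration is denoted by a stub. Let $\Phi'$ take the stubs that denote configurations, with the relations inherited from $\Phi$, and identify those with the same denotation using Corollary 5.3. This gives item 1.

For item 2, fix $t$ with countably many configurations. A *solution* is a pair $(A,\rho)$, where $\rho$ is an accepting run on $(t,A)$.

**Claim 8.2.** *Let $(A,\rho)$ and $(A',\rho')$ be solutions whose runs agree at infinitely many nodes of a branch $\pi$. Then $A$ and $A'$ agree on the cone of some node of $\pi$.*

*Proof of the claim.* Suppose not. Let $p$ and $p'$ be the highest priorities seen infinitely often on $\pi$ by $\rho$ and $\rho'$. We can choose successively deeper nodes $v_0,v_1,\dots$ on $\pi$ such that, for every $n$:

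- $\rho(v_n)=\rho'(v_n)$;
- $A$ and $A'$ differ somewhere in the zone $Z_n$, defined as the cone of $v_n$ minus the cone of $v_{n+1}$;
- the highest priorities of $\rho$ and $\rho'$ on $\pi\cap Z_n$ are $p$ and $p'$.

For $E\subseteq\mathbb N$, use $(A',\rho')$ on the zones $Z_n$ with $n\in E$, and $(A,\rho)$ elsewhere. The result is a run. On $\pi$, its highest recurring priority is $p$ or $p'$, hence even. On any other branch it eventually follows one of the original runs. So it is accepting. Distinct sets $E$ give distinct configurations, contradicting countability. ◁

Enumerate the configurations as $A_1,A_2,\dots$, and choose an accepting run $\rho_i$ for each. If some $\rho_i$ has state $s$ at $v$, let $\iota(v,s)$ be the least such $i$. For this $i$, put
$$P(v)(s)=(A_i(v),\rho_i(v0),\rho_i(v1)).$$
Define the remaining entries of $P$ arbitrarily.

Start the construction of $C_{v,s}$ from a pair for which $\iota$ is defined. Along each branch, $\iota$ remains defined and never increases. It therefore stabilises, and the states eventually follow a single $\rho_i$. So these states form an accepting run on $C_{v,s}$ from the state $s$ at $v$.

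Call $v$ *settled* for $A$ if $A$ agrees with some $C_{v,s}$ on the cone of $v$. Descendants of settled nodes are settled.

**Claim 8.3.** *For every $i$, every branch $\pi$ contains a node that is settled for $A_i$.*

*Proof of the claim.* We use induction on $i$. If some $\rho_j$ with $j<i$ agrees with $\rho_i$ at infinitely many nodes of $\pi$, then Claim 8.2 and the induction hypothesis give the result.

Otherwise there is $v\in\pi$ such that $\iota(u,\rho_i(u))=i$ for all $u\in\pi$ from $v$ onwards. On the cone of $v$, replace $(A_i,\rho_i)$ by $C_{v,\rho_i(v)}$ and its run. This gives a solution whose run agrees with $\rho_i$ on all of $\pi$. By Claim 8.2, $A_i$ agrees with $C_{v,\rho_i(v)}$ on the cone of a sufficiently deep node of $\pi$. That node is settled. ◁

The nodes not settled for $A_i$ form a prefix-closed set $S$ with no infinite branch. By König's lemma, $S$ is finite. Every node of $\partial S$ is settled, so a stub denotes $A_i$. Hence $\operatorname{ok}(P)$ holds. ∎

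*Proof of Theorem 1.1.* Apply Theorem 7.1 to the interpretation $\Phi'$ of Theorem 8.1. This gives a formula $\theta(P)$ stating that $\Phi'(t,P)$ is a forest satisfying $\psi$. Outputs of finitary interpretations are countable. Therefore
$$\exists P\,\bigl(\operatorname{ok}(P)\wedge\theta(P)\bigr)$$
holds in $t$ exactly when $\Phi(t)$ is a countable forest satisfying $\psi$. By Fact 2.3, this sentence effectively defines a regular set of inputs. ∎
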